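\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem*{Ptheorem}{Partition Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Covering minima of weighted terminal simplices]
{The Partition Theorem for covering minima of weighted terminal simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codenotti, Santos and Schymura conjectured that the $j$--th covering
minimum of the weighted terminal simplex $S(\omega_0,\dots,\omega_d)$,
with $\omega_0\le\dots\le\omega_d$, is attained by a coordinate
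projection. They proved this for $j=1$ and $j=d$. We show that it is
false for every other pair $(j,d)$.

The conjectured formula does hold when $\omega_{j+1}\ge2\omega_j$, and
the constant $2$ is best possible. We also prove a general upper bound,
and an exact formula for the $(d-1)$--st covering minimum on a
full-dimensional cone of parameters. Both are governed by partitions of
the numbers $1/\omega_i$ into groups with equal sums.

It follows that computing the covering minima of these simplices is
strongly NP-hard, and that it is NP-hard even to decide whether the
conjectured formula fails for a given $\omega$.
\end{abstract}
\maketitle

We study the covering minima of the \emph{weighted terminal simplices}
$$S(\omega)=\conv(\omega_0e_0,\omega_1e_1,\dots,\omega_de_d)\subset\R^d.$$
Here $e_1,\dots,e_d$ is the standard basis, $e_0=-(e_1+\dots+e_d)$, and
$0<\omega_0\le\dots\le\omega_d$. The ordering loses nothing, since every
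permutation of $e_0,\dots,e_d$ is induced by an automorphism of $\Z^d$.

The \emph{covering radius} $\mu(K,\Lambda)$ of a convex body $K$ with
respect to a lattice $\Lambda$ is the least $r$ for which $rK+\Lambda$ is
the whole space. For $K\subset\R^d$, the $j$--th \emph{covering minimum}
$\mu_j(K)$ of Kannan and Lov\'asz \cite{KL} is the largest value of
$\mu(\pi K,\pi\Z^d)$, taken over the linear surjections
$\pi\colon\R^d\to\R^j$ for which $\pi\Z^d$ is a lattice. Thus $\mu_d$ is
the covering radius and $\mu_1$ is the reciprocal of the lattice width.

Put $w_i=1/\omega_i$, so that $w_0\ge\dots\ge w_d$, and define
\begin{gather*}
\rho_m=\frac{w_0^2+\dots+w_m^2}{w_0+\dots+w_m}\,,\\
L_j=\tfrac12(w_0+\dots+w_j-\rho_j)\,,\qquad
U_j=\tfrac12(w_0+\dots+w_j-\rho_d)\,.
\end{gather*}
For $j<d$ we have $L_j<U_j$ unless all the $\omega_i$ are equal.

Codenotti, Santos and Schymura proved that the coordinate projection
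$S(\omega_0,\dots,\omega_j)$ has covering radius $L_j$
\cite[Theorem 1.4]{CSS}. They conjectured
\cite[Conjecture 5.3]{CSS} that no other projection gives more, that is,
\begin{equation}\label{eq:conj}
\mu_j(S(\omega))=L_j=
\frac{\sigma_{j-1}(\omega_0,\dots,\omega_j)}
     {\sigma_j(\omega_0,\dots,\omega_j)}
\end{equation}
for all $\omega$ and $j$, where the $\sigma_k$ are the elementary
symmetric functions. We prove the following.

\begin{Ptheorem}
Let $2\le j<d$. Then $L_j\le\mu_j(S(\omega))\le U_j$. Moreover:
\begin{enumerate}
\item If $\omega_{j+1}\ge2\omega_j$, then $\mu_j(S(\omega))=L_j$.
\item Suppose $\omega_j=\dots=\omega_d$. If $w_0,\dots,w_{j-1}$ can be
divided into $d-j+1$ groups with equal sums, then
$\mu_j(S(\omega))=U_j$. When $\omega_j\ge3\omega_{j-1}$, the converse
also holds.
\item Suppose $j=d-1$ and $\omega_j\ge3\omega_{j-1}$. Put $t=w_d$ and
$$A=\sum_{i<j}w_i\,,\qquad P=\sum_{i<j}w_i^2\,,\qquad
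\delta=\min_{\pm}\Bigl|\sum_{i<j}\pm w_i\Bigr|\,.$$
Then
$$\mu_j(S(\omega))=\max\Bigl\{L_j\,,\ \frac12\Bigl(A+t-
\frac{P+2t^2+t\delta}{A+2t}\Bigr)\Bigr\}.$$
\end{enumerate}
\end{Ptheorem}

Formula \eqref{eq:conj} was proved for $j=1$ and $j=d$ in \cite{CSS}.
Krivoku\'ca \cite{Kr} restates the conjecture, with these as its known
cases, and gives upper bounds for the intermediate minima. We will see
that \eqref{eq:conj} fails for every $j$ with $1<j<d$. The smallest
instance is
$$\mu_2(S(1,1,2,2))=5/6\,,$$
where the conjecture predicts $4/5$. No formula that can be evaluated in
polynomial time can replace \eqref{eq:conj}, unless
$\mathrm P=\mathrm{NP}$.

These phenomena need unequal weights. For $\omega=(1,\dots,1)$ our two
bounds coincide at $j/2$, the value conjectured by Gonz\'alez Merino and
Schymura \cite{GS}. There are, however, counterexamples to
\eqref{eq:conj} arbitrarily near this point (Example \ref{ex:near}).

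\medskip
Section \ref{sec:conf} translates the problem into one about weighted
vector configurations, and Section \ref{sec:overview} outlines the
argument. Sections \ref{sec:circuits} and \ref{sec:upper} contain the
estimates, which are assembled in Section \ref{sec:proof}. The
counterexamples and the hardness results are derived in Section
\ref{sec:cor}.

\section{Weighted configurations}\label{sec:conf}

\subsection{The numbers $\rho_m$}
The number $\rho_m$ is a weighted mean of $w_0,\dots,w_m$, and
$\rho_{m+1}$ is a weighted mean of $\rho_m$ and $w_{m+1}$. Therefore
\begin{equation}\label{eq:rho}
\rho_{m+1}\le\rho_m\,,\quad\text{with equality only if }
w_0=\dots=w_{m+1}\,.
\end{equation}
In particular,
\begin{equation}\label{eq:step}
L_j\ge L_{j-1}+w_j/2\,.
\end{equation}

\subsection{Configurations}
\begin{definition}
A \emph{configuration} $v$ is a finite family $(v_i)_{i\in I}$ of real
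vectors that generates a discrete group $\Lambda$, together with a
positive \emph{weight} $w_i$ for each $i$. Its \emph{rank} is the
dimension of the span $V$ of the $v_i$. It is \emph{balanced} if
$\sum v_i=0$. We set
$$\mu(v)=\sup_{x\in V}\ \min\Bigl\{\sum w_iy_i\ \Big|\ y_i\ge0,\
\sum y_iv_i\in x+\Lambda\Bigr\}.$$
\end{definition}

We call $\sum w_iy_i$ the \emph{cost} of the representation $(y_i)$ of
$x$. The number $\mu(v)$ is the covering radius, with respect to
$\Lambda$, of the convex hull of $0$ and the points $v_i/w_i$. If $v$ is
balanced, then $0$ already lies in the convex hull of the other points.

A projection $\pi$ gives the balanced configuration $v_i=\pi(e_i)$, and
every balanced configuration with $d+1$ members arises in this way. Hence
\begin{equation}\label{eq:muj}
\mu_j(S(\omega))=\sup\mu(v)\,,
\end{equation}
where $v$ runs over the balanced configurations of rank $j$ with weights
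$w_0,\dots,w_d$.

Three consequences of the definition will be used freely:
\begin{itemize}
\item adding or deleting zero vectors does not change $\mu$;
\item equal vectors may be replaced by a single copy carrying the least
of their weights, again without changing $\mu$;
\item increasing a weight does not decrease $\mu$.
\end{itemize}

\subsection{Quotients}
For $J\subset I$, let $v_J$ be the configuration $(v_i)_{i\in J}$ and let
$V_J$ be its span. Let $v/J$ consist of the images in $V/V_J$ of the
$v_i$ with $i\notin J$. These generate a discrete group, because $V_J$ is
spanned by vectors of $\Lambda$. If $v$ is balanced, then so is $v/J$.
The first part of the next lemma is a form of \cite[Lemma 2.1]{CSS}.

\begin{lemma}\label{le:quot}
We have $\mu(v)\le\mu(v_J)+\mu(v/J)$. If $v_J$ has rank $r$ and all its
weights are at most $t$, then $\mu(v_J)\le rt$.
\end{lemma}
\begin{proof}
Let $x\in V$. There are $y_i\ge0$ for $i\notin J$, of cost at most
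$\mu(v/J)$, and $\lambda\in\Lambda$, such that
$x-\lambda-\sum_{i\notin J}y_iv_i$ lies in $V_J$. This vector has a
representation by $v_J$ of cost at most $\mu(v_J)$, which proves the first
claim. For the second, expand a vector of $V_J$ in a basis chosen from
$v_J$ and replace the coefficients by their fractional parts.
\end{proof}

\subsection{Example}\label{subsec:example}
Take $\omega=(1,1,2,2)$ and
$$v_0=(1,-1),\qquad v_1=(-1,-1),\qquad v_2=v_3=(0,1).$$
These vectors sum to zero and generate $\Z^2$. The image of $S(\omega)$
is the triangle $K$ with vertices $(\pm1,-1)$ and $(0,2)$. It is a
translate of the triangle called $M_2(0)$ in \cite{CSS}.

One translate of $\frac56K$ has vertices $(-\frac13,0)$, $(\frac43,0)$
and $(\frac12,\frac52)$. Its horizontal sections at heights $1$ and $2$
are $[0,1]$ and $[\frac13,\frac23]$, so it has no interior lattice point.
Thus $\mu_2(S(\omega))\ge\frac56$. Here $L_2=\frac45$ and $U_2=\frac56$.

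\section{Overview of the proof}\label{sec:overview}

\subsection{}
Suppose first that a configuration has a single linear relation, with
positive coefficients. The cheapest representations of a point are then
found along a circle, on which the cost is a sum of sawtooth functions.
Integrating over the circle shows that a weighted mean of the values at
the drops does not depend on the point. This bounds $\mu$ from above, and
the bound is attained when all these values can be made equal.

\subsection{}
The projections that beat the coordinate projection identify $p$ of the
vectors $e_i$, as in Subsection \ref{subsec:example}. The resulting
sawtooth drops $p$ times and cuts the circle into $p$ equal arcs. The
values at the drops can be equalized exactly when the other weights can
be shared equally among these arcs.

\subsection{}
An induction over quotients extends the upper bound to all balanced
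configurations. We then apply this bound to the quotient by the vectors
of small weight. Under the gap hypotheses of the theorem, this eliminates
all projections except those just described.

\section{Circuits}\label{sec:circuits}

A \emph{circuit} is a nonempty configuration whose linear relations are
the multiples of one relation $\sum q_iv_i=0$, where the $q_i$ are
positive integers with greatest common divisor $1$. A single zero vector
is allowed. For a circuit we put
$$W=\sum q_iw_i\,,\qquad \rho(q)=\frac1W\sum q_iw_i^2\,,\qquad
B=\frac12\Bigl(\sum w_i-\rho(q)\Bigr).$$

Let $x=\sum x_iv_i$. Then $\sum y_iv_i\in x+\Lambda$ if and only if there
is an $s\in\R$ with $y_i\equiv x_i+q_is\pmod 1$ for all $i$. Writing
$\{\,\cdot\,\}$ for the fractional part, we obtain
\begin{equation}\label{eq:saw}
\mu(v)=\sup_x\ \min_{s\in\R/\Z}f_x(s)\,,\qquad
f_x(s)=\sum w_i\{x_i+q_is\}\,.
\end{equation}

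The function $f_x$ has slope $W$. For each $i$ it drops by $w_i$ at $q_i$
equally spaced points of the circle. By choosing the $x_i$ we can rotate
these sets of points independently.

List all $N=\sum q_i$ drops in cyclic order, at positions
$s_1\le\dots\le s_N\le s_1+1$, and let $u_k$ be the size of the $k$--th
drop. Drops at the same point are performed one after another in the
order listed. Let $h_k$ be the value reached after the $k$--th drop, and
put $s_0=s_N-1$ and $h_0=h_N$. Then $\sum u_k=W$, $\min f_x=\min h_k$,
and
\begin{equation}\label{eq:rec}
h_k+u_k-h_{k-1}=W(s_k-s_{k-1})\,.
\end{equation}

\begin{proposition}\label{pr:mean}
For every $x$,
\begin{equation}\label{eq:mean}
\frac1W\sum_{k=1}^Nu_kh_k=B\,.
\end{equation}
Consequently every circuit satisfies $\mu(v)\le B$.
\end{proposition}
\begin{proof}
Between $s_{k-1}$ and $s_k$, the function $f_x$ rises with slope $W$ from
$h_{k-1}$ to $h_k+u_k$. Each fractional part has mean $\frac12$, so
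$$\frac12\sum w_i=\int_0^1f_x
=\sum_k\frac{(h_k+u_k)^2-h_{k-1}^2}{2W}
=\frac1W\sum_ku_kh_k+\frac1{2W}\sum_ku_k^2\,.$$
The last term equals $\rho(q)/2$. This gives \eqref{eq:mean}, and hence
$\min h_k\le B$.
\end{proof}

When the $v_i$ are primitive, $B$ is the bound proposed for the
corresponding simplex in \cite[Conjecture C]{CSS}. We need the identity
\eqref{eq:mean} itself, because it measures how far $\mu(v)$ falls short
of $B$.

Fix weights $w_0,\dots,w_{j-1}$, and define $A$, $P$ and $\delta$ as in
the Partition Theorem. For an integer $p\ge1$ and a real $t>0$, let
$C(p,t)$ be the circuit $(v_0,\dots,v_{j-1},e)$ with relation
$$v_0+\dots+v_{j-1}+pe=0$$
and weights $w_0,\dots,w_{j-1},t$. It has rank $j$. Here $W=A+pt$, and
the number $B$ is
$$B(p,t)=\frac12\Bigl(A+t-\frac{P+pt^2}{A+pt}\Bigr).$$

\begin{proposition}\label{pr:part}\hfill
\begin{enumerate}
\item $\mu(C(p,t))=B(p,t)$ if and only if $w_0,\dots,w_{j-1}$ can be
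divided into $p$ groups with equal sums.
\item $\displaystyle\mu(C(2,t))=B(2,t)-\frac{t\delta}{2(A+2t)}$\,.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the $p$ drops belonging to $e$ the \emph{markers}. Each $v_i$ has
exactly one drop, so the markers divide $\{0,\dots,j-1\}$ into $p$
possibly empty sets. Suppose that the set $X$ lies between two
consecutive markers, and write $w(X)=\sum_{i\in X}w_i$. By
\eqref{eq:rec}, the value $h_k$ changes from the first of these markers
to the second by
\begin{equation}\label{eq:diff}
W/p-t-w(X)=A/p-w(X)\,.
\end{equation}
If this difference has absolute value at least $\eta$, then one marker has
$h_k\ge\min f_x+\eta$. By \eqref{eq:mean},
\begin{equation}\label{eq:loss}
\min f_x\le B(p,t)-t\eta/W\,.
\end{equation}

Suppose there is no division into $p$ groups with equal sums. Let $\eta$
be the least nonzero value of $|A/p-w(X)|$ over all subsets $X$. For
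every $x$ one of the differences \eqref{eq:diff} is nonzero, so
\eqref{eq:loss} holds. Hence $\mu(C(p,t))<B(p,t)$.

Suppose instead that there is such a division. List the groups one after
another, each followed by a marker, and space the drops so that
$s_k-s_{k-1}=u_k/W$. Consecutive markers are then at distance
$(A/p+t)/W=1/p$, so these positions come from some $x$. By
\eqref{eq:rec} the $h_k$ are all equal, and by \eqref{eq:mean} their
common value is $B(p,t)$. This proves (1).

For $p=2$, inequality \eqref{eq:loss} holds for every $x$ with
$\eta=\delta/2$. This gives ``$\le$'' in (2). For the reverse inequality,
choose complementary sets $X$ and $Y$ with $w(Y)-w(X)=\delta$. Then $Y$
is nonempty. Every $i\in Y$ has $w_i\ge\delta$, since moving $i$ to $X$
shows that $|\delta-2w_i|\ge\delta$.

List the drops in the order: $X$, a marker, $Y$, a marker. Use the
spacings $u_k/W$, but lengthen the one just before the first marker by
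$\delta/(2W)$ and shorten the next one by the same amount. All spacings
remain positive. The markers are at distance
$(w(X)+t+\delta/2)/W=1/2$, so these positions also come from some $x$. By
\eqref{eq:rec} the $h_k$ are all equal, except that the value at the first
marker is larger by $\delta/2$. Now \eqref{eq:mean} gives
$\min f_x=B(2,t)-t\delta/(2W)$.
\end{proof}

\section{Balanced configurations}\label{sec:upper}

The relations $\sum q_iv_i=0$ with all $q_i\ge0$ form a pointed rational
polyhedral cone. If $q$ spans an extreme ray of this cone and has support
$J$, then $v_J$ is a circuit. Indeed, for any other relation $q'$
supported on $J$, both $q\pm\epsilon q'$ lie in the cone when $\epsilon$
is small, so $q'$ is a multiple of $q$.

Thus, in a nonempty balanced configuration, the relation $(1,\dots,1)$ is
a positive combination of relations of circuits.

\begin{lemma}\label{le:half}
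A balanced configuration $v$ of rank $r$ has a set $R$ of $r$ indices
with $\mu(v)\le\frac12\sum_{i\in R}w_i$.
\end{lemma}
\begin{proof}
We use induction on the number of members, the empty configuration being
trivial. Choose a circuit $v_J$ with relation $q$. It has rank $|J|-1$,
and $\rho(q)$ is at least its smallest weight. By Proposition
\ref{pr:mean}, $\mu(v_J)$ is therefore at most half the sum of $|J|-1$ of
its weights. Now apply the induction hypothesis to $v/J$ and use Lemma
\ref{le:quot}.
\end{proof}

\begin{theorem}\label{th:upper}
A balanced configuration $v$ of rank $r$ with weights
$w_0\ge\dots\ge w_m$ satisfies
$$\mu(v)\le\tfrac12(w_0+\dots+w_r-\rho_m)\,.$$
\end{theorem}
\begin{proof}
The linear form $q\mapsto\sum q_iw_i(w_i-\rho_m)$ vanishes at
$(1,\dots,1)$. It is therefore nonnegative on the relation $q$ of some
circuit $v_J$. This says that $\rho(q)\ge\rho_m$, so Proposition
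\ref{pr:mean} gives
$$\mu(v_J)\le\frac12\Bigl(\sum_{i\in J}w_i-\rho_m\Bigr).$$
The quotient $v/J$ is balanced of rank $r+1-|J|$. By Lemma
\ref{le:half}, $\mu(v/J)$ is at most half the sum of $r+1-|J|$ weights
with indices outside $J$. The two estimates together involve $r+1$
distinct indices, whose weights sum to at most $w_0+\dots+w_r$. Lemma
\ref{le:quot} completes the proof.
\end{proof}

\section{Proof of the Partition Theorem}\label{sec:proof}

Fix $2\le j<d$, and abbreviate $\mu_j(S(\omega))$ to $\mu_j$.

\begin{lemma}\label{le:reduce}
We have
\begin{equation}\label{eq:max}
\mu_j\ \ge\max_{1\le p\le d-j+1}\mu\bigl(C(p,w_{j+p-1})\bigr)\,,
\end{equation}
and the term with $p=1$ equals $L_j$. If $w_{j-1}\ge3w_j$, then
\eqref{eq:max} is an equality.
\end{lemma}
\begin{proof}
Starting from the vectors of $C(p,w_{j+p-1})$, set
$v_j=\dots=v_{j+p-1}=e$ and $v_i=0$ for $i\ge j+p$. With the weights
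$w_0,\dots,w_d$, this is a balanced configuration of rank $j$ having the
same $\mu$ as the circuit. So \eqref{eq:max} follows from
\eqref{eq:muj}. By Proposition \ref{pr:part}(1), the first term is
$B(1,w_j)=L_j$.

Now assume $w_{j-1}\ge3w_j$. Let $v$ be a configuration as in
\eqref{eq:muj} with $\mu(v)>L_j$. Put $J=\{j,\dots,d\}$, and let $r$ be
the rank of $v_J$. The quotient $v/J$ has rank $j-r$. It is balanced with
$j$ members, so $r\ge1$. By Theorem \ref{th:upper},
\begin{equation}\label{eq:quot}
\mu(v/J)\le\tfrac12(w_0+\dots+w_{j-r}-\rho_{j-1})
\le L_{j-1}-\tfrac32(r-1)w_j\,.
\end{equation}
If $r\ge2$, then Lemma \ref{le:quot} and \eqref{eq:step} give
$$\mu(v)\le L_{j-1}+\tfrac12(3-r)w_j\le L_j\,,$$
contrary to our assumption. So $r=1$. Using Lemma \ref{le:quot},
\eqref{eq:step} and \eqref{eq:quot} once more, we get
\begin{equation}\label{eq:light}
\mu(v_J)>L_j-L_{j-1}\ge w_j/2\,.
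\end{equation}

Let $e$ generate the group generated by $v_J$, and write $v_i=m_ie$ for
$i\in J$. If some $|m_i|\ge2$, then every point of $\R e$ is congruent
modulo $\Z e$ to $yv_i$ for some $0\le y\le\frac12$. If both $1$ and $-1$
occur among the $m_i$, the same is true using one or the other of the two
corresponding vectors. Either case contradicts \eqref{eq:light}.

After changing the sign of $e$ if necessary, all $m_i$ are therefore $0$
or $1$. Suppose that $p$ of them equal $1$, and let $t$ be the least of
the corresponding weights, so that $t\le w_{j+p-1}$. The $j+1$ vectors
$v_0,\dots,v_{j-1},e$ have rank $j$ and satisfy
$v_0+\dots+v_{j-1}+pe=0$. Hence
$$\mu(v)=\mu(C(p,t))\le\mu\bigl(C(p,w_{j+p-1})\bigr)\,,$$
as required.
\end{proof}

The lemma gives $\mu_j\ge L_j$. Theorem \ref{th:upper} and
\eqref{eq:muj} give $\mu_j\le U_j$. We turn to the three numbered
assertions.

\smallskip
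(1) Assume $w_{j+1}\le w_j/2$, and let $v$ be as in \eqref{eq:muj}. This
time put $J=\{j+1,\dots,d\}$, and let $r$ be the rank of $v_J$. The
quotient $v/J$ is balanced of rank $j-r$, with weights $w_0,\dots,w_j$.
By Theorem \ref{th:upper},
$$\mu(v/J)\le\tfrac12(w_0+\dots+w_{j-r}-\rho_j)\le L_j-rw_j/2\,.$$
By Lemma \ref{le:quot}, $\mu(v)\le rw_{j+1}+L_j-rw_j/2\le L_j$.

\smallskip
(2) Put $t=w_j=\dots=w_d$ and $n=d-j+1$. For $1\le p\le n$ we have
$$B(p,t)=\tfrac12(w_0+\dots+w_j-\rho_{j+p-1})\,.$$
In particular $B(n,t)=U_j$. If there is a division into $n$ groups with
equal sums, then Proposition \ref{pr:part}(1) and \eqref{eq:max} give
$\mu_j\ge U_j$, and so equality.

Conversely, suppose $w_{j-1}\ge3t$ and $\mu_j=U_j$. By Lemma
\ref{le:reduce}, $\mu(C(p,t))=U_j$ for some $p\le n$. Since $w_0>t$,
\eqref{eq:rho} shows that $B(p,t)<U_j$ for $p<n$. Proposition
\ref{pr:mean} therefore forces $p=n$, and Proposition \ref{pr:part}(1)
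provides the division.

\smallskip
(3) Here \eqref{eq:max} is an equality and has just two terms. The first
is $L_j$, and the second is computed in Proposition \ref{pr:part}(2).
\qed

\section{Corollaries and applications of the Partition Theorem}
\label{sec:cor}

\begin{corollary}\label{cor:false}
For every pair $(j,d)$ with $1<j<d$, formula \eqref{eq:conj} fails on a
nonempty open set of parameters $\omega$.
\end{corollary}
\begin{proof}
Take
$$w_0=j-1\,,\qquad w_1=\dots=w_{j-1}=1\,,\qquad
w_j=\dots=w_d=\tfrac12\,.$$
Then $w_0=w_1+\dots+w_{j-1}$. By \eqref{eq:max}, Proposition
\ref{pr:part}(1) and \eqref{eq:rho},
$$\mu_j(S(\omega))\ge B(2,\tfrac12)
=\tfrac12(w_0+\dots+w_j-\rho_{j+1})>L_j\,.$$
Multiplying each weight by a factor in $[c^{-1},c]$ multiplies every cost,
and hence $\mu_j$, by a factor in the same interval. So $\mu_j$ is
continuous in $\omega$, and the strict inequality persists nearby.
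\end{proof}

\begin{example}\label{ex:near}
Let $j$ be even and $d=j+1$. Take $\omega=(1,\dots,1,1/t,1/t)$ with
$0<t<1$. Part (2) of the theorem gives
$$\mu_j(S(\omega))=\frac12\Bigl(j+t-\frac{j+2t^2}{j+2t}\Bigr)
>\frac12\Bigl(j+t-\frac{j+t^2}{j+t}\Bigr)=L_j\,.$$
As $t\to1$, these counterexamples converge to $S(1,\dots,1)$. For $j=2$
and $t=\frac12$ we recover the value $\frac56$ of Subsection
\ref{subsec:example}.
\end{example}

\begin{corollary}
The constant $2$ in part {\rm(1)} of the Partition Theorem cannot be
replaced by a smaller one.
\end{corollary}
\begin{proof}
Given $1\le c<2$, choose $j\ge2$ and $0<t<\frac12$ with
$c(j+1)(1+t)<2j$. Put $d=2j-1$ and
$$w_0=\dots=w_{j-1}=1\,,\qquad w_j=ct\,,\qquad w_{j+1}=\dots=w_d=t\,.$$
Then $\omega_{j+1}=c\,\omega_j$. The term $p=j$ of \eqref{eq:max},
evaluated by Proposition \ref{pr:part}(1), gives
$$\mu_j(S(\omega))\ge B(j,t)=\frac{j-1}2+\frac t{1+t}
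>\frac{j-1}2+\frac{ct(j+1)}{2(j+ct)}=L_j\,,$$
so \eqref{eq:conj} fails for this $\omega$.
\end{proof}

For the last corollary we use two standard problems from \cite{GJ}.
\textsc{Partition} asks whether given positive integers can be divided
into two groups with equal sums, and is NP-complete. In
\textsc{3-Partition} one is given $3n$ positive integers with sum $nb$,
each strictly between $b/4$ and $b/2$, and asks whether they can be
divided into $n$ groups of sum $b$. This is NP-complete even when the
integers are written in unary. The markers of Proposition \ref{pr:part}
play the role of the evenly spaced blocking tasks used in \cite{GJ} to
prove that scheduling problems are hard.

\begin{corollary}\label{cor:hard}
The following problems, with rational input, are NP-hard.
\begin{enumerate}
\item Given $\omega$, $j$ and $r$, decide whether
$\mu_j(S(\omega))\ge r$. This remains NP-hard when all numerators and
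denominators are written in unary.
\item Given $\omega$, decide whether \eqref{eq:conj} fails for $j=d-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $w_0\ge\dots\ge w_{j-1}$ be an instance of \textsc{3-Partition},
with $j=3n$ and $n\ge2$. Append $n$ weights equal to $\frac13$, and take
$r=U_j$. All numerators and denominators are polynomially bounded in the
unary size of the instance. By part (2) of the theorem,
$\mu_j(S(\omega))\ge r$ if and only if the instance has a solution.

(2) Let $w_0\ge\dots\ge w_{j-1}$ be an instance of \textsc{Partition},
with $j\ge2$. After doubling, we may assume that these integers are at
least $2$, so that $P\ge2A$. Append the weights $w_j=u=\frac13$ and
$w_{j+1}=t$, where $0<t\le u$ is still to be chosen. Then part (3) of the
theorem applies. Let $T$ be the second entry of the maximum there. Direct
calculation gives
\begin{align*}
2A(L_j-L_{j-1})&=\frac{u(A^2+P)}{A+u}=:\gamma\,,\\
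2A(T-L_{j-1})&=\frac{t(A^2+2P-\delta A)}{A+2t}=:g(t,\delta)\,.
\end{align*}
The function $g(t,1)$ is an increasing fractional linear function of $t$
that vanishes at $0$. The inequality $g(u,1)\ge\gamma$ is equivalent to
$P\ge(1+u)A+u$, which holds because $P\ge2A$ and $A\ge4$. So the equation
$g(t,1)=\gamma$ has a rational solution $t\in(0,u]$, computable in
polynomial time.

With this $t$, formula \eqref{eq:conj} fails if and only if
$g(t,\delta)>g(t,1)$, that is, if and only if $\delta<1$. Since $\delta$
is an integer, this means that the instance has a solution.
\end{proof}

\begin{remark}
The covering minima scale inversely with $\omega$, so denominators can be
cleared. Thus \eqref{eq:conj} fails for lattice simplices whenever
$1<j<d$. For the same reason, both problems of Corollary \ref{cor:hard}
remain NP-hard for integral $\omega$ written in binary.
\end{remark}

\begin{thebibliography}{9}
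\bibitem{CSS} G. Codenotti, F. Santos and M. Schymura, The covering
radius and a discrete surface area for non-hollow simplices,
Discrete Comput. Geom. \textbf{67} (2022), 65--111; arXiv:1903.02866.

\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and
Intractability: A Guide to the Theory of NP-Completeness},
W. H. Freeman, 1979.

\bibitem{GS} B. Gonz\'alez Merino and M. Schymura, On densities of
lattice arrangements intersecting every $i$-dimensional affine subspace,
Discrete Comput. Geom. \textbf{58} (2017), 663--685.

\bibitem{KL} R. Kannan and L. Lov\'asz, Covering minima and
lattice-point-free convex bodies, Ann. of Math. (2) \textbf{128} (1988),
577--602.

\bibitem{Kr} K. Krivoku\'ca, Upper bounds on covering minima of convex
bodies, arXiv:2601.15173 (2026).
\end{thebibliography}
\end{document}
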